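\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainconj}[mainthm]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dfemph}[1]{\emph{#1}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\bbb}[1]{\mathbb{#1}}
\newcommand{\GL}{\mathbb{GL}}
\newcommand{\GU}{\mathbb{GU}}
\newcommand{\Cart}{\mathsf{C}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Uch}{Uch}

\title[Intersections of Harish-Chandra Series from the Branching Rule]
{Intersections of $\Phi$-Harish-Chandra Series in Type $A$ from the Branching Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
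Trinh and Xue conjectured that two cyclotomic Hecke algebras cut the intersection of a $\Phi_e$- and a $\Phi_m$-Harish-Chandra series into the same blocks.
They treated the general linear and unitary groups, for coprime $e$ and $m$, by reduction to the Lyle--Mathas classification of the blocks of Ariki--Koike algebras.
We give a short proof that does not assume this classification and works for all $e$ and $m$.
We find the blocks by induction from the branching rule for Specht modules, then describe them by one divisibility condition that is symmetric in $e$ and $m$.
We also determine the pairs $e, m$ for which a nonempty intersection is always a single block, correcting the original statement in the unitary case.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

\subsection{}

\dfemph{Cyclotomic Hecke algebras} were introduced by Brou\'e--Malle as conjectural endomorphism algebras for Lusztig induction~\cite{bm}.
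They accompany the \dfemph{$\Phi_e$-Harish-Chandra series} of Brou\'e--Malle--Michel~\cite{bmm}.
For a generic finite reductive group $\bbb{G}$ and an integer $e > 0$, these series $\Uch(\bbb{G})_{\bbb{L}, \lambda}$ partition the unipotent characters of $\bbb{G}$, and are indexed by the classes of $\Phi_e$-cuspidal pairs $(\bbb{L}, \lambda)$.
Each comes with a complex reflection group $W_{\bbb{L}, \lambda}$, a Hecke algebra $H_{\bbb{L}, \lambda}(x)$ for that group, and a bijection
\[
\chi_{\bbb{L}, \lambda} : \Uch(\bbb{G})_{\bbb{L}, \lambda} \xrightarrow{\sim} \Irr(W_{\bbb{L}, \lambda}).
\]
Specializing $x$ to a primitive $m$th root of unity $\zeta_m$ divides the target into \dfemph{$H_{\bbb{L}, \lambda}(\zeta_m)$-blocks}.

In~\cite{tx}, Trinh--Xue proposed a level-rank duality that exchanges $e$ with $m$.
Its first two parts are as follows.

\begin{mainconj}[Trinh--Xue]\label{conj:tx}
Let $(\bbb{L}, \lambda)$ be a $\Phi_e$-cuspidal pair and $(\bbb{M}, \mu)$ a $\Phi_m$-cuspidal pair of $\bbb{G}$.
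Put $U = \Uch(\bbb{G})_{\bbb{L}, \lambda} \cap \Uch(\bbb{G})_{\bbb{M}, \mu}$.
Then:
\begin{enumerate}
\item[(I)] $\chi_{\bbb{L}, \lambda}(U)$ is a union of $H_{\bbb{L}, \lambda}(\zeta_m)$-blocks, and $\chi_{\bbb{M}, \mu}(U)$ is a union of $H_{\bbb{M}, \mu}(\zeta_e)$-blocks.
\item[(II)] The two resulting partitions of $U$ coincide.
\end{enumerate}
\end{mainconj}

\subsection{}

Let $e^-$ be the order of $-\zeta_e$.
In Section~\ref{sec:gl-gu}, we prove:

\begin{mainthm}\label{thm:main}
Conjecture~\ref{conj:tx} holds for $\bbb{G} = \GL_n$ and $\bbb{G} = \GU_n$, for all $e, m > 0$.

Moreover, suppose that $e \neq m$ and $U \neq \emptyset$.
If $\bbb{G} = \GL_n$ and $e, m$ are coprime, or if $\bbb{G} = \GU_n$ and $e^-, m^-$ are coprime, then $\chi_{\bbb{L}, \lambda}(U)$ and $\chi_{\bbb{M}, \mu}(U)$ are single blocks.
\end{mainthm}

The coprime case is~\cite[Thm.\ 3]{tx}, and the general case is listed there as future work.
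That theorem asserts the single-block property for both groups whenever $e, m$ are coprime.
Besides the trivial exceptions $U = \emptyset$ and $e = m = 1$, this needs the correction made above for $\GU_n$:
For $\GU_4$ and $(e, m) = (1, 4)$, there is an intersection made of two blocks.
Remark~\ref{rem:sharp} shows that our conditions on $e, m$ cannot be weakened.
For the exceptional groups, see Chlouveraki--Malle~\cite{cm}.

\subsection{}

In type $A$, the algebras $H_{\bbb{L}, \lambda}(\zeta_m)$ are Ariki--Koike algebras.
The proof in~\cite{tx} is a computation with generating functions on top of the following result of~\cite{lm}, which contains nearly all of the difficulty.
The terms are defined in Section~\ref{sec:ak}.

\begin{mainthm}[Lyle--Mathas]\label{thm:blocks}
Consider a complex Ariki--Koike algebra with nonzero parameters $q, Q_0, \ldots, Q_{e - 1}$, where $q$ is a root of unity.
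If $q = 1$, assume that each value in the list $Q_0, \ldots, Q_{e - 1}$ occurs at least twice.
Then two Specht modules lie in the same block if and only if they have the same content.
\end{mainthm}

We know of two earlier proofs.
In~\cite{lm}, Lyle--Mathas pass to cyclotomic $q$-Schur algebras, apply the Jantzen sum formula and the Dipper--Mathas Morita equivalence, and then analyze the resulting moves of rim hooks with the help of Fayers's work on core blocks.
In~\cite{hmsw}, Hu--Mathas--Shi--Webster recover the case $q \neq 1$ from their description of the whole center, which uses KLR algebras and the cohomology of quiver varieties.

Our simplification is to replace all of this with three short lemmas, proved in Section~\ref{sec:blocks}:
\begin{enumerate}
\item Moving one node without changing its residue preserves the block.
\item By induction, the multipartitions of a given content that have a removable node of a given residue lie in one block.
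\item As the residue varies, these sets are connected by their overlaps.
\end{enumerate}
The only facts that we quote about Ariki--Koike algebras are the basic ones in Theorem~\ref{thm:specht}.
Theorem~\ref{thm:main} then follows from the symmetry of the polynomial $(t^e - 1)(t^m - 1)$.

For completeness, Section~\ref{sec:uglov} verifies the comparison with Uglov's bijections in~\cite[Thm.\ 4]{tx}.
We add nothing to the derived equivalences of~\cite[Cor.\ 5]{tx}, which are deduced there from these results and from known equivalences between categories O.

\subsection{}

Each step has antecedents.
For (1), Ellers--Murray studied restricted Specht modules of symmetric groups through the minimal polynomial of a central element~\cite{em}, and the Jordan block that we use is familiar from Kato modules, as in~\cite{gv}.
Step (2) uses Ariki's operators on Grothendieck groups~\cite{ariki}.
It is a very weak form of the comparisons of blocks due to Scopes~\cite{scopes} and Chuang--Rouquier~\cite{cr}.
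Step (3) adapts the standard argument that produces the dominant weights of an integrable module~\cite[\S{11.2}]{kac}.
It is close in spirit to the piecewise dominant sequences that Hu--Shi use to study indecomposability of cyclotomic KLR algebras~\cite{hs}.
The telescoping sum in Proposition~\ref{prop:criterion} and the computation in Section~\ref{sec:uglov} are shortened from~\cite{tx}.
We prove what we need from each of these sources.

\section{Ariki--Koike Algebras}\label{sec:ak}

\subsection{}

Fix a root of unity $q$ and $Q_0, \ldots, Q_{e - 1} \in \bb{C}^\times$.
The \dfemph{Ariki--Koike algebra} $H_a$ is the $\bb{C}$-algebra generated by $T_0, \ldots, T_{a - 1}$, subject to the braid relations of type $B_a$ and
\[
\prod_j (T_0 - Q_j) = 0, \qquad (T_k - q)(T_k + 1) = 0 \quad\text{for $1 \leq k < a$}.
\]
We put $H_0 = \bb{C}$.
All $H_a$-modules will be finite-dimensional.
The \dfemph{Jucys--Murphy elements} are $L_1 = T_0$ and $L_{k + 1} = q^{-1} T_k L_k T_k$.
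For a formal polynomial $g$ in $L_1, \ldots, L_a$, let $s_k g$ be the result of swapping $L_k$ with $L_{k + 1}$, and let $\partial_k g = (g - s_k g)/(L_{k + 1} - L_k)$.

An \dfemph{$e$-partition} is a tuple of partitions $\pi = (\pi^{(0)}, \ldots, \pi^{(e - 1)})$.
The node in row $k$ and column $c$ of the $j$th component has \dfemph{residue} $q^{c - k} Q_j$.
Let $I = \bigcup_j q^{\bb{Z}} Q_j$ be the finite set of residues.
A node of residue $i$ is an \dfemph{$i$-node}.
The \dfemph{content} of $\pi$ is the multiset of residues of its nodes, which we view as a function $\alpha : I \to \bb{Z}$.
We write $\delta_i$ for the indicator function of $i$.

\begin{thm}[Ariki--Koike, Graham--Lehrer, Dipper--James--Mathas, Ariki--Mathas]\label{thm:specht}
There are $H_a$-modules $S^\pi \neq 0$, called \dfemph{Specht modules} and indexed by the $e$-partitions of size $a$, and the following hold.
\begin{enumerate}
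\item The $L_k$ commute.
The elements $L_1^{c_1} \cdots L_a^{c_a} T_w$ with $0 \leq c_k < e$ and $w \in S_a$ form a basis of $H_a$, and $H_{a + 1}$ is free over $H_a$.
For $1 \leq k < a$,
\begin{equation}\label{eq:bernstein}
T_k g = (s_k g) T_k + (q - 1) L_{k + 1} \partial_k g.
\end{equation}

\item A symmetric polynomial in $L_1, \ldots, L_a$ is central, and acts on $S^\pi$ by its value at the content of $\pi$.

\item The classes $[S^\pi]$ span the Grothendieck group $\mathsf{K}_0(H_a)$.
Each $S^\pi$ lies in one block.
Any two in the same block are joined by a chain of Specht modules in which neighbors share a composition factor.

\item The restriction of $S^\pi$ to $H_{a - 1}$ has a filtration with one quotient $S^{\pi - \square}$ for each removable node $\square$.
Its induction to $H_{a + 1}$ has class $\sum_\square [S^{\pi + \square}]$, where $\square$ runs over the addable nodes.
\end{enumerate}
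\end{thm}

For (1), see~\cite{ak}, and for (2), see~\cite[Prop.\ 3.7]{jm}.
Part (3) holds for the cell modules of any cellular algebra~\cite[\S{3}]{gl}, and the $S^\pi$ are the cell modules of~\cite{djm}.
Part (4) is the \dfemph{branching rule}:
See~\cite[Prop.\ 1.9]{am} and~\cite{mathas_ind, mathas_res}.

\subsection{}\label{subsec:weights}

From here until \S\ref{subsec:proof-blocks}, assume that $q \neq 1$.
For $\alpha : I \to \bb{Z}$, put
\[
(\Cart\alpha)(i) = 2\alpha(i) - \alpha(qi) - \alpha(q^{-1}i),
\qquad
w_\alpha(i) = |\{j \mid Q_j = i\}| - (\Cart\alpha)(i).
\]
If $\pi$ has content $\alpha$, then
\begin{equation}\label{eq:weight}
w_\alpha(i) = |\{\text{addable $i$-nodes of $\pi$}\}| - |\{\text{removable $i$-nodes of $\pi$}\}|.
\end{equation}
Indeed, this holds when $\pi$ is empty.
Adding a node lowers the count of addable minus removable nodes by $2$ on its own diagonal, raises it by $1$ on each neighboring diagonal, and changes nothing elsewhere.
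Neighboring diagonals have different residues, so we also see that adding or removing an $i$-node does not affect which other $i$-nodes are addable or removable.

\subsection{}\label{subsec:sl2}

By Theorem~\ref{thm:specht}(2)--(3), every $H_a$-module is the direct sum of its generalized eigenspaces for the symmetric polynomials, and these are indexed by contents.
Fix $i \in I$.
For a module $M$ of content $\alpha$, let $EM$ be the summand of content $\alpha - \delta_i$ in its restriction, and let $FM$ be the summand of content $\alpha + \delta_i$ in its induction.
Thus $EM$ is the generalized $i$-eigenspace of $L_a$ on $M$.

The functors $E, F$ are exact, so they act on $\bigoplus_a \bb{Q} \otimes \mathsf{K}_0(H_a)$.
On $[S^\pi]$, they respectively remove and add an $i$-node in all possible ways.
By \S\ref{subsec:weights}, if $\pi$ has content $\alpha$, then
\[
(EF - FE)[S^\pi] = w_\alpha(i) [S^\pi].
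\]
We have $w_{\alpha \mp \delta_i}(i) = w_\alpha(i) \pm 2$, and only finitely many $e$-partitions can be reached from $\pi$ by adding and removing $i$-nodes.
Since the $[S^\pi]$ span, we obtain a sum of finite-dimensional $\mathfrak{sl}_2$-modules, in which classes of content $\alpha$ have weight $w_\alpha(i)$.
In such a sum, $F^r$ is injective on each weight space of weight at least $r$.
Therefore,
\begin{equation}\label{eq:nonzero}
F^r D \neq 0 \quad\text{if $D$ is simple of content $\alpha$ and $0 \leq r \leq w_\alpha(i)$}.
\end{equation}

\section{Blocks}\label{sec:blocks}

\subsection{}

We say that $e$-partitions are \dfemph{linked} if their Specht modules lie in the same block.

\begin{lem}\label{lem:node}
Let $\tau$ be an $e$-partition and $i \in I$.
The $e$-partitions obtained by removing one $i$-node from $\tau$ are all linked.
\end{lem}

\begin{proof}
Say that $\tau$ has size $a$ and has $r \geq 2$ removable $i$-nodes.
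Put $y_k = L_k - i$.
The module $ES^\tau$ is filtered by the $r$ Specht modules in question.
Since $L_a = \sum_{k \leq a} L_k - \sum_{k < a} L_k$, Theorem~\ref{thm:specht}(2) shows that $y_a$ preserves every $H_{a - 1}$-submodule and kills each of the $r$ quotients.
If these did not lie in one block, then each block summand of $ES^\tau$ would involve at most $r - 1$ of them, and $y_a^{r - 1}$ would kill $ES^\tau$.
We show that it does not.

Let $M = E^r S^\tau \subseteq ES^\tau$, the subspace on which $y_{a - r + 1}, \ldots, y_a$ are nilpotent.
It is nonzero by the branching rule.
Fix $k$ with $a - r < k < a$, and abbreviate $T = T_k$, $X = L_k$, $Y = L_{k + 1}$.
Then $T$ preserves $M$, because $M$ is a generalized eigenspace for the symmetric polynomials in $y_{a - r + 1}, \ldots, y_a$, and these commute with $T$.
Let $\varphi = (Y - X)T - (q - 1)Y$.
From \eqref{eq:bernstein} and the quadratic relation,
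\[
gT - Tg = (\partial_k g)\varphi,
\qquad
\varphi g = (s_k g)\varphi,
\qquad
\varphi T = q(Y - X) - (q - 1)XT.
\]
The last two identities give
\[
\varphi^2 = (X - Y)\varphi T - (q - 1)X\varphi = (qX - Y)(qY - X).
\]
Its only eigenvalue on $M$ is $(q - 1)^2 i^2 \neq 0$, so $\varphi M = M$.
Now the first identity shows that if $g$ kills $M$, then so does $\partial_k g$.

The complete symmetric polynomials satisfy $\partial_k h_d(y_{k + 1}, \ldots, y_a) = h_{d - 1}(y_k, \ldots, y_a)$.
Hence $\partial_{a - r + 1} \cdots \partial_{a - 1}(y_a^{r - 1}) = 1$, and $y_a^{r - 1}$ cannot kill $M$.
\end{proof}

\subsection{}

Fix the content $\alpha$ of some $e$-partition of size $a > 0$.
Let $\mathcal{X}$ be the set of all $e$-partitions of content $\alpha$, and let $\mathcal{X}_i \subseteq \mathcal{X}$ consist of those with a removable $i$-node.
The sets $\mathcal{X}_i$ cover $\mathcal{X}$.

\begin{lem}\label{lem:induct}
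If Theorem~\ref{thm:blocks} holds in sizes less than $a$, then for each $i$, the elements of $\mathcal{X}_i$ are all linked.
\end{lem}

\begin{proof}
Put $r = \max(1, -w_\alpha(i))$ and $\alpha' = \alpha - r\delta_i$, so that $w_{\alpha'}(i) = w_\alpha(i) + 2r \geq r$.
For $\nu$ of content $\alpha'$, let $A(\nu)$ be the set of $e$-partitions obtained by adding $r$ of the addable $i$-nodes of $\nu$.
By \eqref{eq:weight}, these sets are nonempty and cover $\mathcal{X}_i$.

Any two elements of $A(\nu)$ are joined by a sequence of exchanges of one added node for another.
Lemma~\ref{lem:node}, applied to the union of two consecutive terms, shows that they are linked.
So $A(\nu)$ lies in one block $\mathsf{b}(\nu)$.
By the branching rule, this block contains $F^r S^\nu$.

Suppose that $S^\nu$ and $S^{\nu'}$ share a composition factor $D$.
Then $F^r D$ is a subquotient of both $F^r S^\nu$ and $F^r S^{\nu'}$.
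It is nonzero by \eqref{eq:nonzero}, so $\mathsf{b}(\nu) = \mathsf{b}(\nu')$.
By hypothesis, the $e$-partitions of content $\alpha'$ form one block.
So by Theorem~\ref{thm:specht}(3), $\mathsf{b}(\nu)$ does not depend on $\nu$.
\end{proof}

\subsection{}

The last lemma is purely combinatorial.

\begin{lem}\label{lem:connect}
Any two nonempty sets $\mathcal{X}_i$ are joined by a chain of such sets in which neighbors intersect.
\end{lem}

\begin{proof}
If $w_\alpha(i) < 0$ for some $i$, then $\mathcal{X}_i = \mathcal{X}$ by \eqref{eq:weight}, and we are done.
So assume that $w_\alpha \geq 0$.

In each orbit of multiplication by $q$ on $I$, choose a \dfemph{base point} $o$.
Take $\alpha(o) = 0$ if possible.
Otherwise take $w_\alpha(o) > 0$, as we may, since the sum of $w_\alpha$ over the orbit counts the $Q_j$ in it.
Let $J = \{i_1, \ldots, i_p\}$ be the support of $\alpha$ with the base points removed.
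We list it one orbit at a time, and within each orbit, in the order $qo, q^2 o, \ldots$.

Call $\gamma : I \to \bb{Z}$ \dfemph{admissible} if $\alpha - \gamma$ is the content of some $e$-partition.
Since $w_{\alpha - \gamma} = w_\alpha + \Cart\gamma$, we deduce from \eqref{eq:weight}:
\begin{itemize}
\item[($\ast$)] If $\gamma$ is admissible and $w_\alpha(i) + (\Cart\gamma)(i) > 0$, then every $e$-partition of content $\alpha - \gamma$ has an addable $i$-node.
In particular, $\gamma - \delta_i$ is admissible.
\end{itemize}

\emph{Step 1: The indicator function $1_J$ is admissible.}
As $\alpha$ is admissible, there is a minimal admissible $\gamma$ with $1_J \leq \gamma \leq \alpha$.
Suppose that $\gamma \neq 1_J$ on the orbit with base point $o$.
If the maximum of $\gamma$ on this orbit is $1$, then $\gamma(o) = 1$, so the whole orbit is in the support of $\alpha$, and $\gamma$ is constant on it.
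Thus there are two cases.
If $\gamma$ is a positive constant on the orbit, then $w_\alpha(o) > 0$, and ($\ast$) applies at $o$.
If $\gamma$ is nonconstant with maximum at least $2$, then ($\ast$) applies at a point of maximum that has a smaller neighbor.
Both contradict minimality.

\emph{Step 2: $\mathcal{X}_{i_u}$ meets $\mathcal{X}_{i_{u + 1}}$ for $1 \leq u < p$.}
The indicator function $\gamma$ of an interval $\{i_u, \ldots, i_v\}$ vanishes at $q^{-1} i_u$ and at $q i_v$, so $\Cart\gamma$ is positive at both endpoints.
Starting from $J$ and deleting endpoints by ($\ast$), we find that $\gamma = \delta_{i_u} + \delta_{i_{u + 1}}$ is admissible.
By ($\ast$) again, an $e$-partition of content $\alpha - \gamma$ has an addable $i_u$-node and an addable $i_{u + 1}$-node.
Adding both gives an element of $\mathcal{X}_{i_u} \cap \mathcal{X}_{i_{u + 1}}$.

\emph{Step 3: If $o$ is a base point and $\mathcal{X}_o \neq \emptyset$, then $\mathcal{X}_o$ meets $\mathcal{X}_i$ for some $i \in J$.}
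Here $\alpha(o) > 0$, so $\alpha(qo) > 0$ and $w_\alpha(o) > 0$.
Take an element of $\mathcal{X}_o$, and delete all $r \geq 1$ of its removable $o$-nodes.
The result $\nu$ has no removable $o$-node, and by \eqref{eq:weight}, has at least $2r + 1 \geq r + 2$ addable ones.
Choose a removable node $\square$ of $\nu$ in a component that contains a $qo$-node.
Its residue $i$ lies in the orbit of $o$ and differs from $o$, so $i \in J$.
Now add $r$ addable $o$-nodes to $\nu$, avoiding the two positions just below and just to the right of $\square$.
The result lies in $\mathcal{X}_o \cap \mathcal{X}_i$.

If $\mathcal{X}_i \neq \emptyset$, then $i$ is in $J$ or is a base point.
So Steps 2 and 3 prove the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blocks}}\label{subsec:proof-blocks}

Linked $e$-partitions have the same content by Theorem~\ref{thm:specht}(2).
For $q \neq 1$, the converse follows from Lemmas~\ref{lem:induct} and~\ref{lem:connect} by induction on $a$, the case $a = 0$ being trivial.

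Suppose that $q = 1$.
By Theorem~\ref{thm:specht}(1), $H_a = B \rtimes S_a$, where
\[
B = \bigotimes_{k = 1}^a \bb{C}[L_k] \Big/ \Big\langle \prod_j (L_k - Q_j) \Big\rangle.
\]
Fix a content $\alpha$ and an ordering $p \in I^a$ of this multiset.
Every simple module of content $\alpha$ contains a common eigenvector $v$ of the $L_k$.
After applying a permutation to $v$, we may assume that its tuple of eigenvalues is $p$.

Let $z = \sum_w w z_w$ be central, where $z_w \in B$.
Then $(L_{w^{-1}(k)} - L_k) z_w = 0$ for all $k, w$.
Since each $Q_j$ is repeated, the $L_k$ are pairwise distinct in the local ring of $B$ at $p$.
So for $w \neq 1$, the element $z_w$ is not a unit in that ring, which means that $z_w(p) = 0$.
Thus $zv = z_1(p) v$.
All simple modules of content $\alpha$ therefore have the same central character, and lie in the same block.
\qed

\section{The Groups \texorpdfstring{$\GL_n$ and $\GU_n$}{GL(n) and GU(n)}}\label{sec:gl-gu}

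\subsection{Cores and Quotients}\label{subsec:cores}

For a partition $\rho$ and $s \in \bb{Z}$, let $\beta_s(\rho) = \{\rho_k - k + s \mid k \geq 1\}$.
For $0 \leq j < e$, there are a unique partition $\rho^{(j)}$ and a unique integer $b_j$ such that
\begin{equation}\label{eq:quotient}
\{u \in \bb{Z} \mid eu + j \in \beta_s(\rho)\} = \beta_{b_j}(\rho^{(j)}).
\end{equation}
The $e$-partition $(\rho^{(j)})_j$ is the \dfemph{$e$-quotient} of $\rho$ at charge $s$.
The \dfemph{$e$-core} of $\rho$ is the partition that has the same integers $b_j$ and an empty $e$-quotient.
It does not depend on $s$~\cite[\S{2.7}]{jk}.
Put
\[
P_\rho(t) = \sum_{k \geq 1} (t^{\rho_k - k} - t^{-k}).
\]
This is a Laurent polynomial, and divisibility will always be understood in $\bb{C}[t^{\pm 1}]$.
Modulo $t^e - 1$, the coefficient of $t^j$ in $t^s (P_\rho - P_\pi)$ is the difference between the integers $b_j$ for $\rho$ and for $\pi$.
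So
\begin{equation}\label{eq:core}
\text{$\rho$ and $\pi$ have the same $e$-core} \iff \text{$t^e - 1$ divides $P_\rho - P_\pi$}.
\end{equation}

\subsection{}\label{subsec:dictionary}

The objects of Conjecture~\ref{conj:tx} are given in type $A$ by~\cite[45--48]{bmm} and~\cite[\S{2.9--2.11}]{bm}.
We use the conventions of~\cite[\S{6}]{tx}.

The unipotent characters of $\GL_n$ are the partitions of $n$.
A $\Phi_e$-cuspidal pair $(\bbb{L}, \lambda)$ is given by an $e$-core $\lambda$ of size $n - ae$ with $a \geq 0$, and its series consists of the partitions of $n$ with $e$-core $\lambda$.
Take $s$ to be the length $\ell_\lambda$ of $\lambda$, and let the $b_j$ be as in \eqref{eq:quotient}.
Then $H_{\bbb{L}, \lambda}(x)$ is the algebra $H_a$ with parameters
\begin{equation}\label{eq:parameters}
q = x^e, \qquad Q_j = x^{eb_j + j}.
\end{equation}
(For $k \geq 1$, our $T_k$ is the element $-\sigma_k$ of~\cite{tx}.)
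The map $\chi_{\bbb{L}, \lambda}$ takes a partition to its $e$-quotient at charge $s$, and the block of an $e$-partition is that of its Specht module.

The data for $\GU_n$ are obtained by Ennola duality:
Its $\Phi_e$-series and their parametrizations are the $\Phi_{e^-}$-series of $\GL_n$ and their parametrizations, with $x$ replaced by $-x$ in the Hecke algebras.

\begin{prop}\label{prop:criterion}
Let $e \neq m$, and let $\zeta$ be any primitive $m$th root of unity.
Let $\rho, \pi$ be partitions of $n$, with $\rho$ in the $\Phi_e$-series of $\GL_n$ indexed by $(\bbb{L}, \lambda)$.
The following are equivalent:
\begin{enumerate}
\item $\pi$ lies in the same series, and $\chi_{\bbb{L}, \lambda}(\rho), \chi_{\bbb{L}, \lambda}(\pi)$ lie in the same $H_{\bbb{L}, \lambda}(\zeta)$-block.
\item $(t^e - 1)(t^m - 1)$ divides $P_\rho - P_\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:core}, either statement implies that $\pi$ has $e$-core $\lambda$, so we assume this.
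Theorem~\ref{thm:blocks} applies to $H_{\bbb{L}, \lambda}(\zeta)$:
If $q = 1$, then $m$ properly divides $e$, and each value $Q_j = \zeta^j$ occurs $e/m \geq 2$ times.
Let
\[
Z_\rho(t) = \sum_{j, k} \sum_{c = 1}^{\rho^{(j)}_k} t^{e(c - k + b_j) + j}.
\]
By \eqref{eq:parameters}, its terms specialize at $t = \zeta$ to the residues of the nodes of the $e$-quotient of $\rho$.
So (1) holds if and only if $t^m - 1$ divides $Z_\rho - Z_\pi$.
Multiplying by $1 - t^{-e}$ collapses the inner sum, and by \eqref{eq:quotient},
\[
(1 - t^{-e}) Z_\rho
= \sum_{j, k} \left( t^{e(\rho^{(j)}_k - k + b_j) + j} - t^{e(-k + b_j) + j} \right)
= t^s (P_\rho - P_\lambda).
\]
Hence $(1 - t^{-e})(Z_\rho - Z_\pi) = t^s (P_\rho - P_\pi)$, which gives the equivalence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We allow $\zeta_e, \zeta_m$ to be any primitive roots of unity of orders $e, m$.
Then by \S\ref{subsec:dictionary}, the theorem for $\GU_n$ at $(e, m)$ is the theorem for $\GL_n$ at $(e^-, m^-)$.
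So let $\bbb{G} = \GL_n$.

If $e = m$, then both Hecke algebras are group algebras over $\bb{C}$.
All blocks are singletons, and (I)--(II) are clear.

Let $e \neq m$.
Condition (2) of Proposition~\ref{prop:criterion} is an equivalence relation on the partitions of $n$, and it does not change when we exchange $e$ with $m$.
By the proposition, each of the two series is a union of equivalence classes, and these classes are its blocks.
So $U$ is a union of classes, each of which maps onto a block on both sides.
This proves (I)--(II).

Finally, let $e, m$ be coprime, and let $\rho, \pi \in U$.
By \eqref{eq:core}, $P_\rho - P_\pi$ is divisible by $t^e - 1$ and by $t^m - 1$, whose only common root is $1$.
It vanishes to order at least two there, because $P_\rho'(1) = n = P_\pi'(1)$.
So it is divisible by the product, and $U$ is a single class.
\qed

\begin{rem}\label{rem:sharp}
Suppose that $e, m$ are not coprime, and let $n$ be their least common multiple.
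Then
\[
P_{(n)} - P_{(n - 1, 1)} = t^{-2} (t - 1)(t^n - 1)
\]
is divisible by $t^e - 1$ and by $t^m - 1$, but not by their product.
So $(n)$ and $(n - 1, 1)$ lie in the same intersection for $\GL_n$, but in different blocks.
The same happens for $e = m = 1$ and $n = 2$.
Together with Ennola duality, this shows that the single-block statement fails for every pair $(e, m)$ that Theorem~\ref{thm:main} omits.

For instance, take $\GU_4$ and $(e, m) = (1, 4)$, so that $(e^-, m^-) = (2, 4)$.
For the empty cores, $U$ consists of the four hooks, and $H_{\bbb{M}, \mu}(1) = \bb{C}[T_0]/\langle (T_0^2 - 1)^2 \rangle$ has two blocks.
\end{rem}

\section{Comparison with Uglov's Bijections}\label{sec:uglov}

\subsection{}

Let $\bbb{G} = \GL_n$, and let $e, m$ be coprime.
By \eqref{eq:quotient}, the $e$-partition $\chi_{\bbb{L}, \lambda}(\rho)$ and its charges $b_j$ are encoded by the set
\[
\Upsilon_e(\rho, \ell_\lambda) = \{(u, j) \mid 0 \leq j < e,\ eu + j \in \beta_{\ell_\lambda}(\rho)\}.
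\]
Likewise, $\Upsilon_m(\rho, \ell_\mu)$ encodes $\chi_{\bbb{M}, \mu}(\rho)$.
In what follows, $0 \leq b < e$ and $0 \leq d < m$.
The maps in~\cite[\S{7}]{tx} act on such sets pointwise:
\begin{itemize}
\item The affine permutation $\tilde{w}_{e, m, s}$ sends $(u, j)$ to the unique $(u', b)$ with $eu + j - s = eu' + mb$.
\item The bijection $\Upsilon_m^e$, due to Uglov~\cite{uglov}, sends $(mh + d, b)$ to $(eh + b, d)$ for all $h \in \bb{Z}$.
\end{itemize}
The upper squares of the diagram in~\cite[Thm.\ 4]{tx} express the definition of the maps $\chi$, whose compatibility with Lusztig induction is part of~\cite[Thm.\ 3.2]{bmm}.
What remains is:

\begin{prop}[Trinh--Xue]
If $\ell_\lambda - s = \ell_\mu - s'$, then for every partition $\rho$,
\[
\Upsilon_m^e(\tilde{w}_{e, m, s}(\Upsilon_e(\rho, \ell_\lambda))) = \tilde{w}_{m, e, s'}(\Upsilon_m(\rho, \ell_\mu)).
\]
\end{prop}

\begin{proof}
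For $z \in \beta_0(\rho)$, use the Chinese remainder theorem to write
\[
z + \ell_\lambda - s = z + \ell_\mu - s' = emh + mb + ed.
\]
Then $z$ contributes $(mh + d, b)$ to $\tilde{w}_{e, m, s}(\Upsilon_e(\rho, \ell_\lambda))$, and $(eh + b, d)$ to the right-hand side.
\end{proof}

\end{document}
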